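\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\AVR}{AVR}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}
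\newcommand{\case}[2]{\smallskip\noindent\textbf{Case #1.} \emph{#2}}

\begin{document}

\title[Busemann concave spaces with generic tangent norms are flat]{Busemann Concave Spaces with Generic Tangent Norms Are Flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a rigidity theorem for Busemann concave spaces with non-trivial $n$-dimensional Hausdorff measure. Either almost every tangent norm has a one-parameter group of linear isometries, or the space is the quotient of a closed convex subset of a strictly convex normed space by a free isometric action. In the second case there is no curvature and there are no singularities other than a convex boundary. No smoothness or uniform convexity of the norms is assumed.

The second alternative holds as soon as the tangent norms are generic, or of type $\ell_p^n$ with $p\neq2$, on a set of positive measure. For such spaces we obtain the condition $\mathrm{CD}(0,n)$, a Finsler structure of Berwald type, and the structure of a manifold with boundary, which answers several questions of Han and Yin for these norms. In dimension two, every space under consideration is either flat or an Alexandrov space.
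\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Curvature versus anisotropy}
A complete geodesic space is \emph{Busemann concave} if
\begin{equation}\label{eq:BC}
t\longmapsto |\gamma(t)\eta(t)|/t\quad\text{is non-increasing on }(0,1]
\end{equation}
for all constant-speed geodesics $\gamma,\eta:[0,1]\to X$ with $\gamma(0)=\eta(0)$. There are two basic families of examples. Alexandrov spaces of non-negative curvature can be curved and very singular, but their tangent norms are Euclidean. Strictly convex normed spaces have rather arbitrary norms, but they are flat. Products combine the two features in a restricted way: the tangent norm of a product is rotationally symmetric in every curved direction.

It is natural to ask whether this restriction is forced. Can a Busemann concave space be curved, or have a cone point, while its tangent spaces are copies of $\ell_p^n$ with $p\ne 2$? We show that it cannot.

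\subsection{Earlier work}
Kell \cite{Kell} developed the basic theory of Busemann concave spaces. He showed that tangent cones are unique and that the measure contraction property holds when a Hausdorff measure is non-trivial. Han and Yin \cite{HY1,HY2} carried the structure theory of Burago--Gromov--Perelman \cite{BGP} over to finite-dimensional spaces that are also $S$-concave. They proved that the dimension is an integer, that almost all tangent cones are normed spaces, and that an open set of full measure is a manifold, and they bounded the dimensions of the singular strata. In \cite[Problems 7.2--7.6]{HY2} they ask whether such spaces satisfy $\mathrm{CD}(0,n)$, are of Berwald type, carry a continuous Finsler metric, are stratified by manifolds with interior singularities of codimension two, and are manifolds with boundary under an additional upper bound.

For smooth strongly convex Finsler metrics, rigidity is well understood. By Szab\'o \cite{Szabo}, a Berwald metric is a norm invariant under the holonomy of a Riemannian metric. It is therefore flat if the norm has only finitely many isometries. Ivanov and Lytchak \cite{IL} proved that Busemann convex Finsler metrics are Berwald. Beyond the smooth category, the closest result is due to Fujioka and Tashiro \cite[Theorem 1.2]{FT}, who build on work of Andreev \cite{Andreev}: a Busemann \emph{convex} space with non-collapsed $\mathrm{MCP}(0,n)$ is a convex subset of a normed space. There, flatness comes from two opposite curvature bounds. Here we have only a lower bound, no manifold structure, and no extension or uniqueness of geodesics.

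\subsection{Main results}
Let $n\ge2$. We call a Busemann concave space \emph{non-collapsed of dimension $n$} if some ball has finite positive measure $\m:=\HH^n$. By \cite[Theorem 1.1]{HY2}, this includes every $n$-dimensional $S$-concave Busemann concave space. Almost every tangent cone of a non-collapsed space is an $n$-dimensional normed space; see Section~\ref{sub:BC}. We write $G(V)$ for the group of linear isometries of a normed space $V$.

\begin{theorem}\label{thm:main}
Let $X$ be a non-collapsed Busemann concave space of dimension $n$. Then exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item The group $G(T_xX)$ has positive dimension for $\m$-almost every $x$.
\item There is a strictly convex $n$-dimensional normed space $V$, with $G(V)$ finite, such that every point of $X$ is the center of a closed ball isometric to a convex body in $V$.
\end{enumerate}
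In case \textup{(ii)}, $X$ is isometric to $K/\Gamma$, where $K\subset V$ is closed and convex and $\Gamma$ is a discrete group of affine isometries acting freely on $K$.
\end{theorem}

The norms with finite isometry group form an open set in the Banach--Mazur compactum. This set contains all polyhedral norms, so it is dense. It also contains $\ell_p^n$ for every $p\neq2$.

\begin{corollary}\label{cor:structure}
Let $X$ be a non-collapsed Busemann concave space of dimension $n$. Suppose that, on a set of positive measure, its tangent cones are normed spaces with finite isometry group. Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item $(X,\m)$ satisfies $\mathrm{CD}(0,n)$.
\item $X$ is a manifold with boundary. Its metric is induced by a locally constant Finsler metric on the interior.
\item All interior tangent cones are isometric to one strictly convex normed space. The tangent cones at any two interior points of a geodesic are isometric.
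\item $X$ carries a bi-Lipschitz equivalent flat Alexandrov metric with the same local geodesics.
\end{enumerate}
\end{corollary}

Thus Problems 7.2--7.6 of \cite{HY2} have affirmative answers for generic norms and for $\ell_p^n$, and $S$-concavity is not needed. In dimension two no assumption on the norms is required.

\begin{corollary}\label{cor:two}
A non-collapsed Busemann concave space of dimension two is either as in Theorem~\ref{thm:main}\textup{(ii)} or an Alexandrov space of non-negative curvature. In particular, it satisfies $\mathrm{CD}(0,2)$.
\end{corollary}

\begin{remark}
Both alternatives of Theorem~\ref{thm:main} occur. The group $\Gamma$ can be non-trivial, as an $\ell_p$-product of circles shows. We do not determine the structure of $X$ in case \textup{(i)} when $n\geq3$, so the problems of \cite{HY2} are not settled here for norms with continuous symmetries.
\end{remark}

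\subsection{Ideas and new ingredients}
In the smooth case one argues that curvature takes values in the Lie algebra of $G(V)$. We have no connection to start from, and the norms may be non-smooth and arbitrarily degenerate. Moreover, a holonomy argument cannot exclude a cone point whose angle is a rotation in $G(V)$. The proof uses three other ingredients.

The first is a \emph{linear stability estimate} for almost isometries between arbitrary norms (Lemma~\ref{lem:stab}), in the spirit of Korn's inequality and of the Hyers--Ulam problem. It yields charts in which the metric differs from a constant one by a quantity linear in the volume defect. In such a chart the first-order part of the averaged defect cancels, so the defect decays faster than the radius (Proposition~\ref{prop:decay}). Averaged volume defects were introduced and estimated in charts by Kapovitch--Lytchak--Petrunin \cite{KLP}. Bru\`e--Mondino--Semola \cite{BMS} used a first-order cancellation for them under Ricci bounds. When $G(V)$ is finite, the decay produces an isometric chart.

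The second is a \emph{rigidity property of cut loci}. In a flat cone, Busemann concavity forces the bisectors that make up the cut locus to be hyperplanes. We deduce that the norm is rotationally symmetric around the spine of the cone (Proposition~\ref{prop:cone}). This is related to the classical characterizations of ellipsoids by flat bisectors and flat shadow boundaries \cite{Busemann}. In codimension at least three we use the local Blaschke--Kakutani theorem of Ivanov--Mamaev--Nordskova \cite{IMN}.

The third is an \emph{induction on volume growth} over all blow-ups with moving base points. It combines volume-cone rigidity in the style of Cheeger--Colding \cite{CC} with the critical point theory of Grove--Shiohama \cite{GS}, and it reduces arbitrary singularities to exact flat cones.

\medskip\noindent\textbf{Organization.} Section~\ref{sec:pre} fixes notation and recalls known facts. Section~\ref{sec:decay} proves the decay of the volume defect, for all norms. Section~\ref{sec:flat} shows that $X$ is flat almost everywhere. Section~\ref{sec:cones} excludes flat cones. Section~\ref{sec:sing} treats the singular set and proves the main results. Section~\ref{sec:problems} lists some open questions.

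\section{Preliminaries}\label{sec:pre}

We write $|xy|$ for distances. The measure $\HH^n$ is normalized so that the unit ball of every $n$-dimensional normed space has measure $\omega_n$. Integrals over normed spaces are taken with respect to $\HH^n$. The constants $c,C>0$ may change from line to line. They depend only on $n$ until a space $V$ is fixed in Section~\ref{sec:flat}, and may depend on $V$ afterwards. We write $\varkappa=\varkappa(\delta)\geq\delta$ for a quantity that tends to $0$ with $\delta$.

\subsection{Norms}
A norm $F$ on $\R^n$ is differentiable almost everywhere, and $v\mapsto dF_v$ is continuous on its domain. The group $G(F)$ is compact and preserves an inner product. A linear map $B$ satisfies $dF_v(Bv)=0$ almost everywhere on an open set if and only if $F$ is constant along the flow lines of $B$ in that set. In particular, this identity on all of $\R^n$ characterizes the Lie algebra of $G(F)$. By Mankiewicz's theorem \cite{Man}, an isometry between connected open subsets of normed spaces is affine.

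Fix a smooth non-increasing function $\zeta\ge0$ on $[0,\infty)$ which is constant on $[0,1/2]$, vanishes on $[1,\infty)$, and satisfies $\int\zeta(F(v))\dd v=1$. The last condition does not depend on $F$.

\begin{lemma}\label{lem:pointed}
Suppose that $G(F)$ is finite. There is $C=C(F)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $dF_v(Bv)\ge0$ for almost every $v$, then $|B|\le C\tr B$.
\item If $P$ is close to the identity $I$, then $|P-I|\le C\int_{F\le1}|F(Pv)-F(v)|\dd v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Integration by parts gives $\tr B=-\int\zeta'(F(v))\,dF_v(Bv)\dd v$. If (i) or (ii) failed, a limit of the maps $B/|B|$ or $(P-I)/|P-I|$ would be a non-zero element of the Lie algebra of $G(F)$.
\end{proof}

\subsection{Busemann concave spaces}\label{sub:BC}
From now on $X$ is a non-collapsed Busemann concave space of dimension $n$. It is non-branching. All selections of geodesics below are Borel. For $p\in X$, let $\Phi_t^p(A)$ be the set of points $\gamma(t)$, where $\gamma:[0,1]\to X$ is a geodesic from $p$ to a point of $A$. We use the following known facts.

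\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} For any selection of geodesics from $p$, the map $\gamma(1)\mapsto\gamma(t)$ multiplies distances by at least $t$, and hence multiplies $\m$ by at least $t^n$. The space is proper, and
\[\vartheta(x,r):=\m(B(x,r))/(\omega_nr^n)\]
is positive, continuous, and non-increasing in $r$; see \cite[Proposition 2.23]{Kell}. We put $\vartheta(x):=\lim_{r\to0}\vartheta(x,r)$.
\item\label{B2} Every point has a unique Gromov--Hausdorff tangent cone $T_xX$, which is the completion of the cone of geodesics from $x$ \cite[Corollary 2.21]{Kell}. Choosing a geodesic to each point gives a map $\log_x:X\to T_xX$. It does not decrease distances, and it preserves the distance to the base point.
\item\label{B3} $X$ is $n$-rectifiable, and almost every $x$ is \emph{regular}, meaning that $T_xX$ is an $n$-dimensional normed space. This is \cite[Theorem 1.2]{MMR}; its hypotheses follow from \ref{B1} and \ref{B2}, as in \cite[Proposition 5.7]{HY2}. Moreover $\vartheta(x)=1$ almost everywhere, by \cite{Kirchheim}.
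\end{enumerate}
We also use metric differentiability and the area formula from \cite{Kirchheim}.

\subsection{The volume defect}
Put $\delta(x,r):=1-\vartheta(x,r)$. If $x$ is regular, then \ref{B2} gives
\begin{equation}\label{eq:push}
(\log_x)_\#\m\le\HH^n .
\end{equation}
On the ball of radius $r$, the two sides differ by the total mass $\omega_nr^n\delta(x,r)$. Since $B(y,r)$ contains the preimage of $B(\log_xy,r)$, we get
\begin{equation}\label{eq:move}
0\le\delta(y,r)\le2^n\delta(x,2r)\qquad\text{if }|xy|\le r.
\end{equation}
By continuity this holds for all $x$, regular or not.

\begin{lemma}\label{lem:hinge}
If $x$ is regular and $y\in B(x,r)$, then
\[
\int_{B(x,r)}\big(\|\log_xy-\log_xz\|-|yz|\big)\dd\m(z)\le C\delta(x,3r)\,r^{n+1}.
\]
\end{lemma}
\begin{proof}
Let $s<2r$. The set $\{z:\|\log_xy-\log_xz\|<s\}$ has measure at least $\omega_ns^n-C\delta(x,3r)r^n$. It lies in $B(y,s)$, whose measure is at most $\omega_ns^n$. Hence the set $\{z:|yz|<s\le\|\log_xy-\log_xz\|\}$ has measure at most $C\delta(x,3r)r^n$. Now integrate in $s$.
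\end{proof}

\section{Decay of the volume defect}\label{sec:decay}

In this section we make no assumption on the tangent norms.

\subsection{Linear stability of almost isometries}

\begin{lemma}\label{lem:stab}
Let $(E,F)$ and $(E',F')$ be $n$-dimensional normed spaces. Let $\mathcal B\subset E$ be a centered ellipsoid with $\{F\le2\}\subset\mathcal B\subset\{F\le2n\}$. Let $T:\mathcal B\to E'$ be Borel with $F'(T)\le3n$, and put
\[
\eta:=\iint_{\mathcal B\times\mathcal B}\big|F'(Tu-Tu')-F(u-u')\big|\dd u\dd u' .
\]
Then there is an affine map $L$ with $\int_{\mathcal B}F'(T-L)\le C\eta$.
\end{lemma}
\begin{proof}
Suppose not. Then there are maps $T_i$, at $L^1$-distance $\varepsilon_i$ from the affine maps, with $\eta_i=o(\varepsilon_i)$. In particular $\eta_i\to0$. By John's theorem we may assume that both spaces are $\R^n$, that $\mathcal B$ is a fixed Euclidean ball, and that the norms converge: $F_i\to F$ and $F_i'\to F'$.

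\step{1}{Qualitative stability.} Let $T_i^s(u)$ be the average of $T_i$ over $\mathcal B\cap B(u,s)$. For fixed $s$ these maps are equicontinuous, and $\|T_i-T_i^s\|_{L^1}\le Cs+Cs^{-n}\eta_i$. So a subsequence of $T_i$ converges in $L^1$. The limit preserves almost all distances, and hence agrees almost everywhere with an isometric embedding. This embedding is affine, by invariance of domain and Mankiewicz's theorem.

Compose $T_i$ with the inverse of a best affine approximation, and pull back the norm $F_i'$. We may then assume that $F_i'\to F$ and
\[
T_i=\mathrm{id}+\varepsilon_i\varphi_i,\qquad\varepsilon_i\to0 .
\]
The maps $\varepsilon_i\varphi_i$ are uniformly bounded. Both $\|\varphi_i\|_{L^1}$ and the distance from $\varphi_i$ to the affine maps tend to $1$.

\step{2}{Linearization.} Put $\psi_i=(F_i'-F_i)/\varepsilon_i$. We claim that
\begin{equation}\label{eq:lin}
dF_{u-u'}\big(\varphi_i(u)-\varphi_i(u')\big)+\psi_i(u-u')\longrightarrow0\quad\text{in }L^1(\mathcal B\times\mathcal B).
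\end{equation}
Fix $\tau>0$ and let $E_i=\{|\varepsilon_i\varphi_i|>\tau\}$. Let $u\in E_i$ with $i$ large. For at least half of the points $u'\in\mathcal B\cap B(u,c\tau)$ we have $|T_iu'-u'|<c\tau$, and then the integrand of $\eta_i$ is at least $c\tau$. So $E_i$ has measure $O(\eta_i)$, and $\int_{E_i}|\varphi_i|\to0$. Consequently, the pairs with $u\in E_i$ or $u'\in E_i$ contribute $o(1)$ to \eqref{eq:lin}.

For the other pairs,
\[
F_i'(T_iu-T_iu')-F_i(u-u')=\varepsilon_i\big[\xi(\varphi_i(u)-\varphi_i(u'))+\psi_i(u-u')\big],
\]
where $\xi$ is a subgradient of $F_i'$ at a point within $2\tau$ of $u-u'$. Let $w_i(\Delta)$ be the supremum of $|\xi-dF_\Delta|$ over all subgradients at points within $2\tau$ of $\Delta$. Replacing $\xi$ by $dF_{u-u'}$ costs at most $C\|w_i\|_{L^1(2\mathcal B)}\|\varphi_i\|_{L^1}$. This tends to $0$ when first $i\to\infty$ and then $\tau\to0$, by bounded convergence. This proves \eqref{eq:lin}.

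\step{3}{Compactness.} By \eqref{eq:lin} and homogeneity, $\psi_i$ is bounded in $L^1(2\mathcal B)$. Multiply \eqref{eq:lin} by the covector $dF_{u-u'}$ and integrate in $u'$. In $L^1(\mathcal B)$ this gives
\[
Q\varphi_i=\big(\mathbf 1_{2\mathcal B}\,dF\otimes dF\big)*(\mathbf 1_{\mathcal B}\varphi_i)-\big(\mathbf 1_{2\mathcal B}\,\psi_i\,dF\big)*\mathbf 1_{\mathcal B}+o(1),
\]
where $Q(u)=\int_{\mathcal B}dF_{u-u'}\otimes dF_{u-u'}\dd u'$. The form $Q(u)$ is uniformly positive definite, because $dF$ is odd and the directions of $u-u'$ cover at least an open hemisphere. Each term on the right is the convolution of a fixed integrable function with a sequence that is bounded in $L^1$ and has bounded support. Such sequences are precompact in $L^1$. So a subsequence of $\varphi_i$ converges to a map $\varphi$ that is not affine.

\step{4}{The limit is affine.} By \eqref{eq:lin}, the function $dF_\Delta(\varphi(u)-\varphi(u-\Delta))$ depends only on $\Delta$. This property survives mollification, so we may assume that $\varphi$ is smooth. Differentiate in $u$ in a direction $e$, and let $\Delta\to0$ along rays. We get $dF_\Delta(D^2\varphi(e,\Delta))=0$ for almost every $\Delta$. So $D^2\varphi(e,\cdot)$ is skew with respect to a $G(F)$-invariant inner product. A trilinear form that is symmetric in its first two arguments and skew in its last two is zero. Hence $D^2\varphi=0$, a contradiction.
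\end{proof}

\begin{corollary}[Transition maps]\label{cor:trans}
Put $\Lambda=12n$. Let $x,y$ be regular with $|xy|\le r$, and let $\delta=\delta(x,\Lambda r)$. There is an affine map $L:T_yX\to T_xX$, with linear part $P$, such that
\[
\int_{B(y,2r)}\|\log_xz-L(\log_yz)\|\dd\m(z)\le C\delta r^{n+1},\qquad
\int_{\|v\|\le1}\big|\|Pv\|-\|v\|\big|\dd v\le C\delta .
\]
\end{corollary}
\begin{proof}
Let $r=1$ and choose $\mathcal B\subset T_yX$ as in Lemma~\ref{lem:stab}. Let $D\subset\mathcal B$ be the part of the image of $\log_y$ where $(\log_y)_\#\m$ has density at least $1/2$. By \eqref{eq:push} and \eqref{eq:move}, the set $\mathcal B\setminus D$ has measure at most $C\delta$. Put $T=\log_x\circ\log_y^{-1}$ on $D$ and $T=0$ elsewhere. Lemma~\ref{lem:hinge}, applied at $x$ and at $y$, gives $\eta\le C\delta$. The first estimate now follows from Lemma~\ref{lem:stab}. The second follows from the triangle inequality and homogeneity.
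\end{proof}

By compactness, the second estimate implies that $P$ is $(1+\varkappa(\delta))$-bi-Lipschitz when $\delta$ is small.

\subsection{Charts}

\begin{proposition}\label{prop:chart}
There is $\delta_1>0$ with the following property. Let $x$ be regular with $\delta:=\delta(x,\Lambda)\le\delta_1$, and define
\[
f(y):=\int\zeta(|yp|)\log_xp\dd\m(p)\in T_xX .
\]
For every regular $y\in B(x,1)$ there is a linear map $D_y:T_yX\to T_xX$ such that
\begin{gather}
\int_{\|v\|\le1}\big|\|D_yv\|-\|v\|\big|\dd v\le C\delta,\label{eq:D}\\
\|f(z)-f(y)-D_y\log_yz\|\le C(\delta+|yz|)\,|yz|\qquad\text{for all }z\in B(x,1).\label{eq:taylor}
\end{gather}
Moreover, $f$ is $2$-bi-Lipschitz on $B(x,c)$, and $f(B(x,c))$ contains $\Omega:=B(f(x),c/10)$.
\end{proposition}
\begin{proof}
Put $K=\zeta(\|\cdot\|)$ on $T_yX$. For a bounded Borel function $b$, define
\[
U_b(y)=\int b(p)\zeta(|yp|)\dd\m(p),\qquad A_b(w)=-\int b(p)\,dK_{\log_yp}(w)\dd\m(p).
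\]
The second definition makes sense by \eqref{eq:push}. Write $w=\log_yz$, $s=|yz|$, and $R_b=U_b(z)-U_b(y)-A_b(w)$.

By \ref{B2} we have $\zeta(|zp|)\ge K(\log_yp-w)$. The gradient of $K$ has bounded variation, so
\[
\int|K(u-w)-K(u)+dK_u(w)|\dd u\le Cs^2 .
\]
Together with \eqref{eq:push}, this gives $R_b\ge-Cs^2$ whenever $0\le b\le1$.

Since $\int dK_u\dd u=0$, we have $|A_1|\le C\delta$. Exchanging the roles of $y$ and $z$ then gives $R_1\le C(\delta+s)s$. This holds first for regular $z$, and then for all $z$ by continuity. Since $R_b=R_1-R_{1-b}$, we conclude that $|R_b|\le C(\delta+s)s$. Applied to the components of $\log_x$ on $B(x,2)$, this is \eqref{eq:taylor} with $D_y=A_{\log_x}$.

Let $L$ and $P$ be as in Corollary~\ref{cor:trans}. Up to an error $O(\delta)$, we may replace $\log_xp$ by $L(\log_yp)$ in the definition of $D_y$, and $(\log_y)_\#\m$ by $\HH^n$. Therefore
\[
D_y=-\int L(u)\otimes dK_u\dd u+O(\delta)=P+O(\delta),
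\]
which proves \eqref{eq:D}. The bi-Lipschitz bound follows from \eqref{eq:D} and \eqref{eq:taylor}.

Finally, let $y$ be regular and let $\|v-f(y)\|=s$ be small. Since $\delta(y,3s)\le C\delta$, there is a regular point $z$ with $\log_yz$ within $s/10$ of $D_y^{-1}(v-f(y))$. Then $|yz|\le3s$ and $\|v-f(z)\|\le s/2$. Iterating this, starting from $x$, produces a preimage of any $v\in\Omega$.
\end{proof}

\subsection{Cancellation of the first-order term}

\begin{lemma}\label{lem:onestep}
If $\delta:=\delta(x,r)\le\delta_1$ and $0<h\le c$, then
\[
\int_{B(x,cr)}\delta(y,hr)\dd\m(y)\le C\big(h^2+\varkappa(\delta)\big)\,\delta\,r^n .
\]
\end{lemma}
\begin{proof}
By scaling and continuity, assume that $r=\Lambda$ and that $x$ is regular. We work in the chart $\Omega$ and write $F$ for the norm of $T_xX$. Let $F_\xi$ be the metric differential of $f^{-1}$ at $\xi=f(y)$. It exists almost everywhere. By \eqref{eq:taylor}, $|F_\xi(w)-\|D_y^{-1}w\||\le C\delta F(w)$. So, for almost every $\xi$, the function $\psi_\xi:=F_\xi-F$ satisfies
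\[
\sup_{F\le2}|\psi_\xi|\le\varkappa,\qquad\int_{F\le2}|\psi_\xi(w)|\dd w\le C\delta .
\]
By the area formula, $\m=(1+a(\xi))\dd\xi$, where $(1+a(\xi))\int\zeta(F_\xi(w))\dd w=1$. Expanding this identity gives $a=O(\delta)$ and
\begin{equation}\label{eq:cancel}
a(\xi)+\int\zeta'(F(w))\,\psi_\xi(w)\dd w=O(\varkappa\delta).
\end{equation}

Let $\chi\ge0$ be a fixed smooth cutoff function in $\Omega$ that equals $1$ near $f(x)$. Put
\[
U_h(y)=h^{-n}\int\zeta(|yz|/h)\dd\m(z),\qquad J=\int\chi\,U_h\dd\m .
\]
We symmetrize the double integral $J$ and write the two points as $\xi\pm hw/2$. For almost every pair, the straight segment between them shows that their distance is at most $h(F(w)+\bar\psi)$, where
\[
\bar\psi=\int_{-1/2}^{1/2}\psi_{\xi+thw}(w)\dd t .
\]
Put $a_\pm=a(\xi\pm hw/2)$ and $\tilde\chi=\frac12\big(\chi(\xi+hw/2)+\chi(\xi-hw/2)\big)$. Then
\begin{align*}
J&\ge\iint_{F(w)\le2}\tilde\chi\;\zeta(F(w)+\bar\psi)(1+a_+)(1+a_-)\dd w\dd\xi\\
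&\ge\iint\tilde\chi\,\big[\zeta(F(w))+\zeta'(F(w))\bar\psi+\zeta(F(w))(a_++a_-)\big]\dd w\dd\xi-C\varkappa\delta .
\end{align*}
The first term integrates to $\int\chi\dd\xi$. In the other terms we translate $\xi$ so that $\psi$ and $a$ are evaluated at $\xi$. The translations are symmetric about $0$, so the resulting weights are $\chi(\xi)+O(h^2)$. Using \eqref{eq:cancel}, we obtain
\begin{align*}
J&\ge\int\chi\Big(1+2a+\int\zeta'(F(w))\psi_\xi(w)\dd w\Big)\dd\xi-C(h^2+\varkappa)\delta\\
&\ge\int\chi\dd\m-C(h^2+\varkappa)\delta .
\end{align*}
It remains to observe that
\[
1-U_h(y)=-\int_{1/2}^1\zeta'(s)\,\omega_ns^n\,\delta(y,hs)\dd s\ge\delta(y,h/2).\qedhere
\]
\end{proof}

\begin{proposition}[Decay]\label{prop:decay}
There is $\delta_2>0$ such that, if $\delta(o,4)\le\delta_2$, then
\[
\int_{B(o,1)}\delta(y,r)\dd\m(y)\le Cr^{3/2}\qquad\text{for all }0<r\le1/2 .
\]
\end{proposition}
\begin{proof}
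By \eqref{eq:move}, $\delta(x,r)\le2^n\delta_2$ for $x\in B(o,2)$ and $r\le2$. Let $E(s,r)=\int_{B(o,s)}\delta(\cdot,r)\dd\m$ for $s\le 2$. Integrating Lemma~\ref{lem:onestep} over $x\in B(o,s)$ gives
\[
E(s-cr,hr)\le C\big(h^2+\varkappa(2^n\delta_2)\big)E(s,r).
\]
Choose first $h\le1/2$ and then $\delta_2$ so that the factor on the right is at most $h^{3/2}$. Iterate, starting from $(s,r)=(2,1/2)$, and use the monotonicity of $\delta(y,\cdot)$.
\end{proof}

\section{The flat part}\label{sec:flat}

We now turn the decay estimate into isometric charts. We then show that flatness propagates along almost every geodesic.

\subsection{Isometric charts}

\begin{lemma}\label{lem:norm}
After decreasing $\delta_2$, the following holds. If $\delta(o,r)\le\delta_2$, then the tangent cones at almost all points of $B(o,cr)$ are mutually isometric.
\end{lemma}
\begin{proof}
For a norm $F$, let $\hat F$ be a linear image of $F$ for which the uniform probability measure on the unit ball has identity covariance. It is unique up to $O(n)$. Put
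\[
\mathsf d(F,F')=\min_{O\in O(n)}\|\hat F-\hat F'\circ O\|_{L^1(S^{n-1})}.
\]
This is a separable metric on isometry classes. The volume and the second moments of the unit ball are integrals over $S^{n-1}$ of smooth functions of $F$. Hence $\mathsf d(F,F')\le C\|F-F'\|_{L^1(S^{n-1})}$ on compact families of norms. Corollary~\ref{cor:trans} now gives
\[
\mathsf d(T_xX,T_yX)\le C\delta(x,\Lambda s)\qquad\text{if }|xy|\le s .
\]
Fix a norm $F_1$, and consider the function $y\mapsto\mathsf d(T_yX,F_1)$ in a chart around $o$. By Proposition~\ref{prop:decay}, its difference quotients tend to $0$ in $L^1$. So it is almost everywhere constant. Let $F_1$ range over a countable dense set.
\end{proof}

\begin{proposition}[$\varepsilon$-regularity]\label{prop:eps}
Let $(V,F)$ be an $n$-dimensional normed space with $G(V)$ finite. There are $\delta_0\in(0,\delta_2)$ and $c>0$, depending on $V$, with the following property. If $\delta(o,r)\le\delta_0$ and the common tangent cone in Lemma~\ref{lem:norm} is $V$, then $B(o,cr)$ is isometric to a ball in $V$.
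\end{proposition}
\begin{proof}
Call a point $y$ \emph{good} if $T_yX$ is isometric to $V$. After rescaling, take a chart $f$ centered at a good point very close to $o$, with values in $V$. We may assume that the decay estimate holds on its domain and that almost all points of the domain are good.

Let $\varepsilon>0$ be small in terms of $V$. If $\delta_0$ is small, then for each good $y$ the map $D_y$ is close to a linear isometry $\theta_y:T_yX\to V$. Put $\ell_y=\theta_y\circ\log_y$. After shrinking the chart, \eqref{eq:taylor} gives
\begin{equation}\label{eq:ell}
F\big(\ell_y(z)-f(z)+f(y)\big)\le\varepsilon|yz| .
\end{equation}
In what follows we identify points with their images under $f$.

\step{1}{Transition maps are almost translations.} Let $y,y'$ be good with $|yy'|\le s$. By Corollary~\ref{cor:trans}, $\ell_y$ is close in the mean on $B(y',2s)$ to $L\circ\ell_{y'}$, where $L:V\to V$ is affine with linear part $P$. By \eqref{eq:ell}, $P$ is close to $I$. So Lemma~\ref{lem:pointed}(ii) gives $|P-I|\le C\delta(y,\Lambda s)$. Therefore
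\begin{equation}\label{eq:transl}
\inf_{b\in V}\int_{B(y',2s)}F(\ell_y-\ell_{y'}-b)\dd\m\le C\delta(y,\Lambda s)\,s^{n+1}.
\end{equation}

\step{2}{A closed coframe.} Let $g_y^s$ be the mollification of $\ell_y$ at scale $s$. Choose an $s$-net $\{y_j\}$ of good points. Choose a smooth partition of unity $\{\chi_j\}$ with bounded overlap, with $|d\chi_j|\le C/s$, and with $\chi_j$ supported within $Cs$ of $y_j$. Define the $V$-valued one-form
\[
\omega^s=\sum_j\chi_j\,dg^s_{y_j}.
\]
By \eqref{eq:ell}, $|\omega^s-I|\le C\varepsilon$. If $y$ is a good point in the support of $\chi_j$, then \eqref{eq:transl} gives $|dg_{y_j}^s-dg_y^s|(y)\le C\delta(y,Cs)$. Since $\sum\chi_j=1$ and $\sum d\chi_j=0$, it follows that
\[
|\omega^s-dg_y^s|(y)\le C\delta(y,Cs),\qquad|d\omega^s|(y)\le Cs^{-1}\delta(y,Cs).
\]
By Proposition~\ref{prop:decay}, $d\omega^s\to0$ in $L^1$.

Now let $y$ be a good point with $\vartheta(y)=1$ at which $f^{-1}$ has a metric differential $F_y$. By Lemma~\ref{lem:hinge} and Step~1 of the proof of Lemma~\ref{lem:stab}, the blow-ups of $\ell_y$ at $y$ subconverge in $L^1_{\mathrm{loc}}$ to affine isometries $(V,F_y)\to(V,F)$. By \eqref{eq:ell}, their linear parts lie within $C\varepsilon$ of $I$. As $G(V)$ is finite, there is only one such linear part, say $\omega_y$. So $\omega^s\to\omega$ boundedly and almost everywhere. We conclude that $d\omega=0$ and $F\circ\omega_y=F_y$.

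\step{3}{Conclusion.} Write $\omega=dA$. Since $|dA-I|\le C\varepsilon$, the map $A$ is bi-Lipschitz with open image. The map $g=(A\circ f)^{-1}$ has metric differential $F$ almost everywhere. On a ball in its domain it is therefore injective, $1$-Lipschitz, and measure preserving.

So $g(\bar B(v,s))$ is a compact subset of $\bar B(g(v),s)$ of measure $\omega_ns^n$. Since $\vartheta\le1$, it is the whole ball. Hence $g$ preserves distances on a smaller ball and maps it onto a ball.
\end{proof}

\subsection{Almost all geodesics are flat}
\emph{For the rest of the paper we assume that alternative \textup{(i)} of Theorem~\ref{thm:main} fails.} Almost all of $X$ is covered by countably many arbitrarily small balls as in Lemma~\ref{lem:norm}. So on one of them the common tangent cone $(V,F)$ has finite isometry group $G:=G(V)$.

Let $\RR$ be the open set of points that have a neighborhood isometric to an open subset of $V$. It is non-empty, by Proposition~\ref{prop:eps} and \ref{B3}. Since $X$ is non-branching, $V$ is strictly convex. So geodesics in $\RR$ are straight. We fix a $G$-invariant inner product $\langle\cdot,\cdot\rangle$ on $V$, which makes $\RR$ a flat Riemannian manifold. By Proposition~\ref{prop:eps},
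\begin{equation}\label{eq:closed}
z\in\overline{\RR}\ \text{ and }\ \vartheta(z)=1\quad\Longrightarrow\quad z\in\RR .
\end{equation}

For $q\in X$ and $x\in\RR$, let $v_q(x)$ be the terminal velocity of a geodesic $[0,1]\to X$ from $q$ to $x$. In a flat chart, put $w_q(x)=x-v_q(x)$. Busemann concavity near the endpoints gives
\begin{equation}\label{eq:accretive}
F\big(y-x+s(w_q(y)-w_q(x))\big)\ge F(y-x)
\end{equation}
for nearby $x,y$ and small $s\ge0$. By convexity, this holds for all $s\ge0$.

\begin{lemma}\label{lem:BV}
The field $v_q$ is approximately differentiable almost everywhere on $\RR$. The norm $|\nabla v_q|$ of its approximate differential is integrable on $\RR\cap B(q,r)$, with a bound that depends only on $r$ and $V$.
\end{lemma}
\begin{proof}
By \eqref{eq:accretive}, $dF_v(\partial_vw_q)\ge0$ as a distribution, for almost every $v$. Apply Lemma~\ref{lem:pointed}(i) to mollifications of $w_q$. It shows that $w_q$ has locally bounded variation and that $|Dw_q|\le C\dv w_q=C(n-\dv v_q)$.

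Let $\phi_t$ be the contraction towards $q$ along the chosen geodesics. By \ref{B1}, the measures
\[
\mu_t=(1-t)^{-1}\big(t^{-n}\m-(\phi_t)_\#\m\big)
\]
are non-negative. For $t\ge 1/2$ they satisfy $\mu_t(B(q,r))\le C\m(B(q,r))$. On $\RR$ they converge to $n-\dv v_q$ as $t\to1$. The lemma now follows from the approximate differentiability of functions of bounded variation.
\end{proof}

\begin{proposition}\label{prop:generic}
The set $\RR$ has full measure, and almost every pair of points is joined by a geodesic contained in $\RR$.
\end{proposition}
\begin{proof}
Choose a geodesic $\gamma:[0,1]\to X$ from $p$ to $q$ for each pair $(p,q)$. When $\gamma(s)\in\RR$, put $K(s)=(|\nabla v_p|+|\nabla v_q|)(\gamma(s))$, and otherwise put $K(s)=0$. By \ref{B1}, the map $q\mapsto\gamma(s)$ pushes $\m$ to at most $s^{-n}\m$. Likewise $p\mapsto\gamma(s)$ pushes $\m$ to at most $(1-s)^{-n}\m$. So Lemma~\ref{lem:BV} and Fubini's theorem show that almost every pair has the following two properties.
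\begin{itemize}
\item $K$ is locally integrable on $(0,1)$.
\item For almost every $s$ with $\gamma(s)\in\RR$, both $v_p$ and $v_q$ are approximately differentiable at $\gamma(s)$, and $\gamma(s)$ is a density point of $\Phi_s^p(X)$.
\end{itemize}
Take such a pair with $p\in\RR$. Suppose that $\gamma$ first leaves $\RR$ at a time $t<1$, and let $z=\gamma(t)$. By integrability, there are times $s\nearrow t$ with the second property and with $(t-s)K(s)\to0$. Fix one of them and let $x=\gamma(s)$.

By non-branching, the field $v_p/s+v_q/(1-s)$ vanishes at $x$. So there is a set $A\subset\Phi^p_s(X)$, of density one at $x$, such that
\[
F\Big(\frac{v_p(y)}s+\frac{v_q(y)}{1-s}\Big)\le C_t(1+K(s))\,|xy|\qquad\text{for }y\in A .
\]
For $y\in A$, let $\eta_y:[0,1]\to X$ be a geodesic from $p$ with $\eta_y(s)=y$. Let $\sigma_y:[s,1]\to X$ be the chosen geodesic from $y$ to $q$. Their velocities at $y$ are $v_p(y)/s$ and $-v_q(y)/(1-s)$. Applying \eqref{eq:BC} at $p$ and at $y$, we get
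\[
|\eta_y(t)\,z|\le\tfrac ts|xy|,\qquad|\sigma_y(t)\,\eta_y(t)|\le C_t(t-s)(1+K(s))\,|xy| .
\]
On the other hand, the map $y\mapsto\sigma_y(t)$ multiplies distances by at least $(1-t)/(1-s)$. Comparing volumes of small balls yields
\[
\vartheta(z)\ge\Big(\frac{1-t}{1-s}\Big)^n\Big(\frac ts+C_t(t-s)(1+K(s))\Big)^{-n}.
\]
Letting $s\nearrow t$ gives $\vartheta(z)=1$, which contradicts \eqref{eq:closed}.

Thus $\gamma([0,1))\subset\RR$ for almost every $(p,q)\in\RR\times X$. By \ref{B1}, for almost every $p\in\RR$ we get $\m(\RR\cap B(p,tr))\ge t^n\m(B(p,r))$ for all $t<1$ and $r>0$. Letting $t\to1$ shows that $\RR$ has full measure, and the proposition follows.
\end{proof}

In particular, almost every tangent cone is $V$. So Proposition~\ref{prop:eps} applies to every ball with small defect.

\section{Flat cones}\label{sec:cones}

This section belongs to convex geometry. We use the following published result.

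\begin{theorem}[Ivanov--Mamaev--Nordskova \cite{IMN}]\label{thm:IMN}
Let $\mathcal U$ be a connected open set of linear hyperplanes in a normed space of dimension at least three. Suppose that each of them is the range of a projection of norm one. Then, on the union of these hyperplanes, the unit ball coincides with an ellipsoid, or with a cylinder whose generatrix is a line.
\end{theorem}

Let $V=A\oplus W$ be an orthogonal decomposition with $k:=\dim W\ge2$. We consider flat manifolds $N$, modeled on $V$, of the following two types.
\begin{enumerate}[label=(\alph*)]
\item\label{typea} $k\ge3$ and $N=(V\setminus A)/\Gamma$. Here $\Gamma\subset G$ is non-trivial, fixes $A$ pointwise, and acts freely on $W\setminus\{0\}$.
\item\label{typeb} $k=2$ and $N$ is the product of $A$ with a punctured plane cone of total angle $\alpha\in(0,2\pi)$. Here the rotation $H$ about $A$ through the angle $\alpha$ belongs to $G$.
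\end{enumerate}
Hats denote developments in $V$. If $x$ is joined to $p$ by a unique shortest straight segment in $N$, that segment defines $v_p(x)$. In this case $w_p(x)$ is its developed initial point.

\begin{proposition}\label{prop:cone}
For some $p\in N$, inequality \eqref{eq:accretive} with $q=p$ fails for a pair of points in a flat chart, each of which is joined to $p$ by a unique shortest segment. The chart can be taken arbitrarily small.
\end{proposition}
\begin{proof}
Assume that \eqref{eq:accretive} always holds locally. We show that $G$ is infinite.

A \emph{wall through $v$} is a pair $(p,x)$ joined by exactly two shortest segments, one of which has velocity $v$. We develop them as the segments from $\hat p$ and $h\hat p$ to $\hat x$, where $h\in\Gamma$ or $h$ is a power of $H$. We put $a=(h-1)\hat p\in W$. Thus $v=\hat x-\hat p$ and $F(v)=F(v-a)$.

\step{1}{Existence of walls.} Let $v\in W\setminus\{0\}$. In case \ref{typea}, assume also that $F|_W$ is differentiable at $v$. We find walls through $v$ with $a$ arbitrarily small.

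Let $\sigma$ be the directional derivative of $F|_W$ at $v$. It is sublinear. By strict convexity, $-F(e)\le\sigma(e)\le F(e)$, with equality only when $e$ is a non-positive or a non-negative multiple of $v$, respectively. For a unit vector $e\in W$ and small $\tau>0$, take $\hat p=\tau e$ and $\hat x=v+\tau e$. The segment from $h\hat p$ to $\hat x$ has length
\[
F(v)+\tau\,\sigma\big((1-h)e\big)+o(\tau).
\]
It suffices to find a vector $e$, not a negative multiple of $v$, with the following property. One of the competing numbers $\sigma((1-h)e)$, $h\ne1$, vanishes and changes sign at $e$, while all the others are positive. The intermediate value theorem then gives a wall for every small $\tau$.

In case \ref{typea}, $\sigma$ is linear. The functionals $\sigma\circ h$, $h\in\Gamma$, are distinct and lie on a Euclidean sphere. So they are the vertices of their convex hull. Take for $e$ a vector that exposes an edge at the vertex $\sigma$. Since $\sum_hhe=0$, we have $\sigma(e)\ge0$, so $e$ is not a negative multiple of $v$.

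In case \ref{typeb}, let $e(\phi)$ be the unit vector at angle $\phi$ from $v$. For $|\phi|<\pi$, the competing numbers are
\[
s_j(\phi)=\sigma\big(e(\phi)-e(\phi+j\alpha)\big),\qquad j\ne0,\quad|\phi+j\alpha|\le\pi .
\]
All vectors $e(\phi+j\alpha)$ have the same norm, because $H\in G$. We note three facts.
\begin{itemize}
\item If $e(\phi_0)$ is the Euclidean direction of a subgradient at $v$, then all $s_j(\phi_0)$ are positive.
\item If $|\phi+j\alpha|=\pi$, then $s_j(\phi)=\sigma(e(\phi))+F(e(\phi))>0$.
\item We have $s_{-1}(\pi)=-F(e(\pi))+\sigma(-e(\pi-\alpha))<0$.
\end{itemize}
So there is a first angle $\phi_1\in(\phi_0,\pi)$ at which some $s_j$ vanishes, and then $|\phi_1+j\alpha|<\pi$. The set $\{\sigma<0\}$ is an open sector, and $\{\sigma=0\}$ is its boundary. As $\phi$ increases, the chords $e(\phi)-e(\phi+j\alpha)$ rotate in the same sense, and their directions are pairwise distinct. Hence exactly one of them enters the sector at $\phi_1$. We take $e=e(\phi_1)$.

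\step{2}{Walls are flat.} Fix a wall through $v$. For nearby pairs, the shortest segments are among the same two branches.

By strict convexity, each line parallel to $a$ meets the bisector $\{u:F(u)=F(u-a)\}$ in exactly one point. It also meets
\[
\Sigma_a:=\{u:F(u+sa)\ge F(u)\text{ for all }s\in\R\}
\]
in exactly one point. So these sets are graphs of continuous functions $\beta$ and $\beta_0$ over a complement of $\R a$, and $\beta_0$ is homogeneous.

Near $x$, the field $w_p$ equals $\hat p$ on one side of the translated bisector and $\hat p+a$ on the other. Apply \eqref{eq:accretive} to points on opposite sides, and let them tend to two points of the bisector, in either order. We find that the difference of any two bisector points near $v$ lies in $\Sigma_a$. That is, $\beta(u)-\beta(u')=\beta_0(u-u')$ locally. Hence $\beta_0$ is linear and $\beta$ is locally affine.

Write $\Sigma_a=\ker\nu_a$ with $\nu_a(a)=1$. Then $I-a\otimes\nu_a$ is a projection of norm one. Averaging over the powers of $h$ shows that $F(u+w)\ge F(u)$ for $u\in A$ and $w\in W$. So $A\subset\ker\nu_a$.

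Near $v$ the bisector is $\{\nu_a=\lambda\}$, where $\lambda=\nu_a(v)\in(0,1)$. By homogeneity, the invertible map $r_a=I-\lambda^{-1}a\otimes\nu_a$ satisfies
\begin{equation}\label{eq:refl}
F\circ r_a=F\quad\text{near }v .
\end{equation}
Now move $p$ slightly. Since $h-1$ is invertible on $W$, the vector $a$ fills a connected open set $\OO\subset W$. The same argument applies to each $a\in\OO$. The map $r_a$ depends continuously on $a$, and \eqref{eq:refl} holds on a fixed neighborhood of $v$.

\step{3}{A local symmetry.} Let $a_i\to a$ in $\OO$, with $a_i$ not parallel to $a$. The maps $T_i=r_a^{-1}r_{a_i}$ are different from $I$, converge to $I$, and preserve $F$ near $v$. Let $B$ be a subsequential limit of $(T_i-I)/|T_i-I|$. Then $B$ vanishes on $A$ and takes values in $W$, and $F$ is constant along the flow lines of $B$ near $v$.

The flow lines of a rank one map are straight. So strict convexity forces $B$ to have rank at least two. In particular, the hyperplane $\ker\nu_a$ is not constant on $\OO$.

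\step{4}{The global symmetry.} We claim that there is one inner product $Q$ on $W$ such that, for every set $\OO$ obtained in this way,
\begin{equation}\label{eq:perp}
\ker\nu_a=A\oplus a^{\perp}\qquad\text{for all }a\in\OO .
\end{equation}
Here $\perp$ refers to $Q$.

Suppose $k=2$. By Steps 1 and 3, the unit circle of $F|_W$ is, near each of its points, an orbit of a linear flow. So it is a real analytic curve. By analytic continuation, it is everywhere tangent to one non-zero linear vector field. Hence $F|_W$ is Euclidean, and \eqref{eq:perp} follows.

Suppose $k\ge3$. The adjoint of $I-a\otimes\nu_a$ projects $W^*$ onto the annihilator of $a$, along $\nu_a$, with norm one. The dual norm is smooth, so this is the only projection of norm one with that range. Apply Theorem~\ref{thm:IMN} to $W^*$. In the cylinder case, every $\nu_a$ would be parallel to the generatrix, contrary to Step~3. So the ellipsoid case holds, and \eqref{eq:perp} holds for an inner product $Q$ that may depend on $\OO$.

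Consider the connected open cone $\OO^\perp=\bigcup_{a\in\OO}a^\perp\setminus\{0\}$. At almost every point $w$ of this cone, the differential of $F|_W$ vanishes on the non-empty open subset $\OO\cap w^\perp$ of $w^\perp$. So, after scaling $Q$, we have $F(w)^2=Q(w,w)$ on $\OO^\perp$. Any two such cones intersect, because any two hyperplanes of $W$ do. So all the inner products coincide. This proves the claim.

In both cases $\OO^\perp$ contains $v-\lambda a$, and $a$ is arbitrarily small. Hence the union of the cones $\OO^\perp$ is open and dense in $W$. Let $w$ lie in this union, let $u\in A$, and suppose that $F$ is differentiable at $u+w$. By \eqref{eq:perp}, $dF_{u+w}$ vanishes on $w^\perp$. By continuity of $dF$ on its domain, this holds at every point of differentiability. So $F$ is invariant under $SO(W,Q)$, which contradicts the finiteness of $G$.
\end{proof}

\section{The singular set}\label{sec:sing}

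Fix $o\in X$. We show that $o$ has a convex neighborhood. The proof studies all blow-ups near $o$ at the same time.

\subsection{Blow-ups}
A \emph{blow-up} is a pointed measured Gromov--Hausdorff limit $Y$ of rescalings of $(X,\m,x_i)$, where $x_i\to o$ and the scales tend to $0$. The class of pointed blow-ups is compact. It is invariant under rescaling and under change of base point.

On a blow-up, $\vartheta(y,r)$ is continuous, non-increasing in $r$, and at most $1$. Its limit $\AVR(Y)$ as $r\to\infty$ does not depend on $y$, and $\AVR(Y)\ge\vartheta(o)>0$. A blow-up is not known to be Busemann concave, and its measure is not known to be $\HH^n$.

Let $\RR(Y)$ be the set of points with a neighborhood that is isomorphic, as a metric measure space, to an open subset of $V$. Proposition~\ref{prop:eps} passes to limits, so
\[
\RR(Y)=\{\vartheta=1\}=\{\vartheta>1-\delta_0\}.
\]
For $y\in\RR(Y)$, let $\rho(y)$ be the largest radius of a Euclidean ball on which the exponential map of the flat manifold $\RR(Y)$ at $y$ is defined. If $\rho(y)<\infty$, let $\Xi(y)$ be the compact set of Euclidean unit vectors whose geodesics leave $\RR(Y)$ at time $\rho(y)$. Put
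\[
\kappa(y)=\max_{|e|=1}\ \min_{u\in\Xi(y)}\big(-\langle e,u\rangle\big).
\]
We use the same notation in $X$ and its rescalings.

Suppose that $Y_i\to Y$ and $y_i\to y$. We need three facts.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The convergence is smooth on compact subsets of $\RR(Y)$. If $y_i\notin\RR(Y_i)$, then $y\notin\RR(Y)$. Both statements follow from Proposition~\ref{prop:eps}.
\item\label{C2} If $\rho(y_i)$ is bounded below, then $y\in\RR(Y)$. Indeed, the lower volume bound gives a lower bound on the injectivity radius \cite[Theorem 4.3]{CGT}.
\item\label{C3} If $\rho(y_i)=1$, then $\rho(y)=1$ and limits of vectors in $\Xi(y_i)$ lie in $\Xi(y)$. Hence $\kappa(y)\le\liminf\kappa(y_i)$. This follows from \ref{C1} and \ref{C2}.
\end{enumerate}

\begin{definition}
A blow-up $Y$ is \emph{tame} if every component of $\RR(Y)$ is simply connected and $\kappa>0$ wherever $\rho<\infty$.
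\end{definition}

A component has both properties if it is an open convex subset of $V$ whose recession cone has non-empty interior. Indeed, the vectors of $\Xi(y)$ are outer normals, and we may take $e$ in the interior of the recession cone.

\subsection{From tameness to local convexity}
In this subsection we assume that $\Theta>0$ and that \emph{all blow-ups with $\AVR\ge\Theta$ are tame}.

\begin{lemma}\label{lem:loops}
Let $(Y_i,y_i)$ be blow-ups, or rescalings of $X$ as in the definition of a blow-up. Suppose that $\liminf\vartheta(y_i,R_i)\ge\Theta$ for some $R_i\to\infty$. Then, for large $i$, every loop in $\RR(Y_i)\cap B(y_i,1)$ is contractible in $\RR(Y_i)$.
\end{lemma}
\begin{proof}
By compactness and \ref{C3}, there is $b>0$ such that $\kappa\ge2b$ on all blow-ups with $\AVR\ge\Theta$. Fix $L$ large in terms of $b$ and $V$. For large $i$ we have $\kappa>b$ on $B(y_i,L)\cap\{\rho\le2\}$. Otherwise, rescaling by $\rho$ at the offending points would produce a blow-up with $\AVR\ge\Theta$ and a point where $\kappa\le b$.

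The sets $\Xi(x)$ are upper semicontinuous in $x$. So a partition of unity gives a smooth vector field $e$ on this region with $|e|\le1$ and $\langle e,u\rangle\le-b$ for $u\in\Xi$. In a flat chart, if $u'\in\Xi(x+te)$, then
\[
\rho(x)\le|te+\rho(x+te)\,u'| .
\]
Hence $\rho$ increases at rate at least $b$ along the flow of $e$. Cut off $e$ between the levels $\rho=1$ and $\rho=2$. In time $1/b$, the flow moves any loop in $\RR(Y_i)\cap B(y_i,1)$ into $B(y_i,L)\cap\{\rho\ge1\}$.

Along a subsequence, $Y_i$ converges to a tame blow-up $Y$. By \ref{C2}, the sets $B(y_i,L)\cap\{\rho\ge1\}$ converge into a compact subset of $\RR(Y)$. All loops in a compact neighborhood of that subset contract within one larger compact subset of $\RR(Y)$. By \ref{C1}, these contractions can be transplanted to $\RR(Y_i)$. Since the argument applies to every subsequence, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:convex}
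Let $y$ be a point of a blow-up, or let $y=o\in X$. If $\vartheta(y)>\Theta$, then some closed ball centered at $y$ is isomorphic, as a metric measure space, to a convex body in $V$.
\end{lemma}
\begin{proof}
Write $y$ as a limit of points $x_i$ in rescalings $X_i$ of $X$. For $y=o$, use the constant sequence. We claim that there is $s>0$ such that, for infinitely many $i$, all loops in $\RR\cap B(x_i,s)$ are contractible in $\RR$. If not, there are $s_j\to0$ and $i_j\to\infty$ such that $B(x_{i_j},s_j)$ contains a non-contractible loop and $\vartheta(x_{i_j},\sqrt{s_j})\ge\Theta$. After rescaling by $s_j$, this contradicts Lemma~\ref{lem:loops}.

So each component of $\RR\cap B(x_i,s)$ has a single-valued developing map to $V$. By Proposition~\ref{prop:generic}, almost every pair in $B(x_i,s/2)$ is joined by a straight geodesic in $\RR\cap B(x_i,s)$. Hence these points lie in one component, and the developing map preserves their distances. It therefore extends to an isometric embedding of $B(x_i,s/2)$ into $V$.

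As $V$ is strictly convex, this embedding maps geodesics to segments. So the image of $\bar B(x_i,s/5)$ is convex. These convex sets carry the measure $\HH^n$ and their volumes are bounded below. Passing to the limit proves the lemma.
\end{proof}

We also record a standard fact.

\begin{lemma}\label{lem:cover}
Let $Y$ be a complete geodesic space in which every point has a closed ball around it isometric to a convex body in $V$. Then $Y=K/\Gamma$, where $K\subset V$ is closed and convex and $\Gamma$ is a discrete group of affine isometries acting freely on $K$. If $\AVR(Y)>0$, then $\Gamma$ is trivial and the recession cone of $K$ has non-empty interior.
\end{lemma}
\begin{proof}
With the metric $\langle\cdot,\cdot\rangle$, the space $Y$ is locally $\mathrm{CAT}(0)$. So the developing map embeds its universal cover as a closed convex set \cite[II.4.1 and II.4.14]{BH}. Counting translates of a Dirichlet domain in large balls gives $|\Gamma|\AVR(Y)\le1$. A finite group fixes a barycenter, so it acts freely only if it is trivial. Finally, $\AVR(K)$ is the volume ratio of the recession cone.
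\end{proof}

\subsection{The extremal blow-up}

\begin{proposition}\label{prop:tame}
Every blow-up is tame.
\end{proposition}
\begin{proof}
Suppose not, and let $\Theta_*$ be the supremum of $\AVR$ over all non-tame blow-ups.

\step{1}{The supremum is attained.} Otherwise all blow-ups with $\AVR\ge\Theta_*$ are tame. Take non-tame blow-ups $Y_i$ with $\AVR(Y_i)\to\Theta_*$. If infinitely many of them have a point with $\kappa\le0$, rescale so that $\rho=1$ at that point. The limit then contradicts \ref{C3}. If not, rescale so that a non-contractible loop lies in the unit ball. This contradicts Lemma~\ref{lem:loops}.

Fix a non-tame $Y$ with $\AVR(Y)=\Theta_*$, and consider the closed set
\[
Z=\{y\in Y\setminus\RR(Y):\vartheta(y)=\Theta_*\}.
\]
By Lemma~\ref{lem:convex}, $Y\setminus Z$ is a flat manifold with locally convex boundary and with interior $\RR(Y)$. If $Z$ were empty, Lemma~\ref{lem:cover} would show that $Y$ is tame. So $Z\ne\emptyset$ and $\Theta_*<1$.

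\step{2}{Dilations.} For $q\in Y$, choose approximating points $q_i$. Let $\GG_q$ be the set of ultralimits of geodesics issuing from $q_i$. It contains a geodesic to every point. It is closed under limits and under passing to initial subsegments, and any two of its members satisfy \eqref{eq:BC}. Define $\Phi_t^q$ using $\GG_q$. Passing to the limit in \ref{B1} gives
\begin{equation}\label{eq:MCP}
\m(\Phi_t^q(E))\ge t^n\m(E)\qquad\text{for compact }E\subset Y .
\end{equation}

Let $z\in Z$. The function $\vartheta(z,\cdot)$ is constant. So the compact set $\Phi_t^z(\bar B(z,r))$ has full measure in $\bar B(z,tr)$, and therefore equals it. For $\lambda\ge1$ we can thus define $\Psi^z_\lambda:Y\to Y$ by $\Psi_\lambda^z(\gamma(1/\lambda))=\gamma(1)$ for $\gamma\in\GG_z$. By \eqref{eq:BC}, this map is well defined and $\lambda$-Lipschitz. The curves $\lambda\mapsto\Psi^z_\lambda(y)$ run along rays from $z$.

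By \eqref{eq:MCP}, $(\Psi_\lambda^z)_\#\m\ge\lambda^{-n}\m$. The two measures agree on balls centered at $z$, so they are equal. It follows that
\begin{equation}\label{eq:mono}
\vartheta(\Psi_\lambda^zy,\lambda r)\ge\vartheta(y,r).
\end{equation}
Hence $\Psi_\lambda^z$ preserves both $\RR(Y)$ and $Y\setminus Z$. It maps each small closed flat ball of radius $r$ onto a flat ball of radius $\lambda r$, since the image is compact and has full measure. A surjective $1$-Lipschitz self-map of a compact space is an isometry. So $\Psi_\lambda^z$ is locally affine on $\RR(Y)$, with linear part in $\lambda G$. By continuity in $\lambda$, the linear part is $\lambda I$.

Let $M$ be a component of $Y\setminus Z$, and let $x\mapsto\hat x$ be its developing map, which may be multivalued. We have shown that for each $z\in Z$ there is $\hat z\in V$, fixed by the holonomy of $M$, such that $\Psi_\lambda^z$ develops to the dilation with center $\hat z$ and ratio $\lambda$. In particular,
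\begin{equation}\label{eq:dist}
|xz|=F(\hat x-\hat z)\qquad\text{for }x\in M,\ z\in Z .
\end{equation}
This has two consequences. First, a geodesic from $x$ to $z$ runs straight towards $\hat z$ as long as it stays in $M$. Second, a path of finite length can leave $M$ only when its development approaches some point $\hat z$.

Place the origin at one of the points $\hat z$. Let $\mathcal C$ be the closed convex hull of all of them, and let $A$ be its linear span. We show that the interior $M^\circ$ of $M$ is an open convex cone. Every component of $\RR(Y)$ has the form $M^\circ$, so this will prove that $Y$ is tame, a contradiction.

\step{3}{The case $A=V$.} Here the holonomy is trivial and $\mathcal C$ has interior points. At every $x\in M$ we can move both towards and away from each $\hat z$. So a supporting hyperplane at a boundary point would contain $\mathcal C$. Hence $M$ has no boundary.

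Suppose that $\hat x\in\operatorname{int}\mathcal C$ for some $x\in M$. Then a composition of maps $\Psi_\lambda^z$, with ratios slightly larger than $1$, fixes $x$. Iterating it and using \eqref{eq:mono} gives $\Theta_*=1$, which is false. So the developed image, which is open, avoids $\mathcal C$. By the second consequence of \eqref{eq:dist}, $M$ covers a component $U$ of $V\setminus\mathcal C$.

If $U$ is convex, it is a half-space and we are done. Otherwise, choose $p,x\in M$ such that the segment $[\hat p,\hat x]$ meets $\operatorname{int}\mathcal C$. Its lift starting at $p$ ends at a point $z\in Z$ with $\hat z\in[\hat p,\hat x]$. By \eqref{eq:dist}, $|px|\le F(\hat x-\hat p)$. The reverse inequality holds for all pairs in $M$, since a geodesic either stays in $M$ or passes through $Z$.

So equality holds for all pairs near $(p,x)$. By strict convexity, every geodesic from $p$ to a point $x'$ near $x$ has initial velocity $\hat x'-\hat p$. Let $\gamma\in\GG_p$ end at $x$. For small $r$, \eqref{eq:BC} gives
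\[
\Phi_t^p(\bar B(x,r))\subset\bar B(\gamma(t),tr).
\]
Then \eqref{eq:MCP} gives $\vartheta(\gamma(t))=1$ for all $t$. But $\gamma$ passes through $z$, a contradiction.

\step{4}{The case $A\ne V$.} Let $W=A^\perp$ and $k=\dim W$. Let $N\subset M$ be the set of points that do not develop into $A$. By the two consequences of \eqref{eq:dist}, each $\Psi^z_\lambda$ is a bijection of $N$. The map $\Psi_\lambda^z\circ(\Psi_\lambda^{z'})^{-1}$ develops to the translation by $(\lambda-1)(\hat z'-\hat z)$. So the dilations and all translations along $A$ act on $N$, and
\[
N=A\times(0,\infty)\times\Sigma .
\]
Here $\Sigma$ is the set of points that develop into the Euclidean unit sphere of $W$. It is compact by \eqref{eq:dist}. It is a $(k-1)$-dimensional spherical manifold with locally convex boundary.

If $\Sigma$ contains a copy of the whole unit sphere of $W$, then \eqref{eq:dist} gives $\Theta_*=1$. This is impossible. In particular, no point of $M^\circ$ develops into $A$. Hence $M^\circ$ is the interior of $N$, and $\Sigma$ is connected.

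\case{1}{$k=1$.} Then $M^\circ$ is a half-space.

\case{2}{$k=2$ and $\Sigma$ is an arc of length $\alpha$.} If $\alpha\le\pi$, then $M^\circ$ is a convex cone. Suppose $\alpha>\pi$. Choose $p\in M^\circ$ and a small closed ball $E\subset M^\circ$ at angular distance more than $\pi$ from $p$. Every geodesic from $p$ to $E$ must leave $N$, so it starts towards a point of $A$. For small $t$, the set $\Phi_t^p(E)$ then lies in a hyperplane. This contradicts \eqref{eq:MCP}.

\case{3}{$k=2$ and $\Sigma$ is a circle of length $\alpha$.} Since $\Theta_*<1$, we have $\alpha<2\pi$. The holonomy lies in $G$, so $N$ is of type \ref{typeb} in Section~\ref{sec:cones}.

\case{4}{$k\ge3$.} The universal cover $\tilde\Sigma$ is an Alexandrov space of curvature at least $1$ and dimension at least two. So its diameter is at most $\pi$ \cite{BGP}. Its shortest paths develop to great arcs of length at most $\pi$. Hence $\tilde\Sigma$ embeds isometrically in the sphere as a convex set. If this set is a proper subset, the deck group fixes the direction of its centroid and is therefore trivial. Then $M^\circ$ is a convex cone. Otherwise $N$ is of type \ref{typea}.

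\smallskip
It remains to exclude types \ref{typea} and \ref{typeb}. Let $p,x\in N$ be joined by a straight segment in $N$. By \eqref{eq:dist}, and because the holonomy fixes $A$, every geodesic from $p$ to $x$ that leaves $N$ has length at least
\[
\min_{u\in A}\big(F(\hat p-u)+F(u-\hat x)\big).
\]
By strict convexity, the straight segment is shorter than this. So the geodesics of $Y$ from $p$ to $x$ are exactly the shortest segments in $N$. When such a segment is unique, it belongs to $\GG_p$. Hence \eqref{eq:BC} implies \eqref{eq:accretive} for these segments, in every flat chart. This contradicts Proposition~\ref{prop:cone}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two alternatives clearly exclude each other. Suppose that (i) fails, and let $V$ be the strictly convex space found in Section~\ref{sec:flat}. Fix any $o\in X$. By Proposition~\ref{prop:tame}, Lemma~\ref{lem:convex} applies with $\Theta=\vartheta(o)/2$. This proves (ii). The last assertion follows from Lemma~\ref{lem:cover}.
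\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
Alternative (ii) holds. Convex bodies in a strictly convex normed space satisfy $\mathrm{CD}(0,n)$; see the theorem of Cordero-Erausquin, Sturm and Villani in the concluding chapter of \cite{Villani}. In a non-branching space with a measure of full support, the local $\mathrm{CD}(0,n)$ condition implies the global one \cite[Theorem 30.37]{Villani}. This proves (a).

Statements (b) and (c) follow from $X=K/\Gamma$. For (c), note that all interior points of a segment in $K$ have the same tangent cone.

For (d), equip $K/\Gamma$ with the metric induced by $\langle\cdot,\cdot\rangle$. It is complete and locally isometric to Euclidean convex bodies. So it has non-negative curvature, by the globalization theorem \cite{BGP}. In both metrics the local geodesics are the straight lines.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
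A normed plane with infinite isometry group is Euclidean. So in case (i), $T_xX$ is a Euclidean plane for almost every $x$. At such a point, \ref{B2} shows that each comparison angle $\tilde\angle yxz$ is at most the angle between $\log_xy$ and $\log_xz$. Hence the three comparison angles of any quadruple based at $x$ have sum at most $2\pi$. By density, this holds for every base point. So $X$ has non-negative curvature. It then satisfies $\mathrm{CD}(0,2)$ by Petrunin's theorem \cite{Petrunin}. Case (ii) is covered by Corollary~\ref{cor:structure}.
\end{proof}

\section{Further problems and discussion}\label{sec:problems}

Theorem~\ref{thm:main} reduces the questions of \cite{HY2} to norms with continuous symmetries. Section~\ref{sec:decay} and Lemma~\ref{lem:norm} remain valid for such norms, but the later arguments use the finiteness of $G(V)$. Szab\'o's theorem suggests the following general statement.

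\begin{problem}
Does every non-collapsed Busemann concave space carry a bi-Lipschitz equivalent Alexandrov metric of non-negative curvature with the same local geodesics?
\end{problem}

The first case not covered by our results is that of three-dimensional norms with an axis of rotation.

Our second question is global. Not every flat quotient is Busemann concave. Step~2 of the proof of Proposition~\ref{prop:cone} shows that the walls of the cut locus must be flat, and that the norm must have a partial reflection symmetry across each of them.

\begin{problem}
For which strictly convex spaces $V$, convex sets $K$ and groups $\Gamma$ is $K/\Gamma$ Busemann concave? If a torus $V/\Gamma$ is Busemann concave, is its Dirichlet domain also the Dirichlet domain of some Euclidean metric?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Andreev} P.~D. Andreev, \emph{Normed space structure on a Busemann $G$-space of cone type}, Math. Notes \textbf{101} (2017).

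\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{BMS} E.~Bru\`e, A.~Mondino and D.~Semola, \emph{The metric measure boundary of spaces with Ricci curvature bounded below}, Geom. Funct. Anal. \textbf{33} (2023).

\bibitem{BGP} Yu.~Burago, M.~Gromov and G.~Perelman, \emph{A.~D.~Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992).

\bibitem{Busemann} H.~Busemann, \emph{The Geometry of Geodesics}, Academic Press, 1955.

\bibitem{CC} J.~Cheeger and T.~H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. \textbf{46} (1997).

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982).

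\bibitem{FT} T.~Fujioka and K.~Tashiro, \emph{Busemann and MCP}, arXiv:2602.05740.

\bibitem{GS} K.~Grove and K.~Shiohama, \emph{A generalized sphere theorem}, Ann. of Math. \textbf{106} (1977).

\bibitem{HY1} B.-X. Han and L.~Yin, \emph{On the structure of Busemann spaces with non-negative curvature I}, arXiv:2508.12348.

\bibitem{HY2} B.-X. Han and L.~Yin, \emph{Weak quadruple comparison and structure theory beyond Alexandrov geometry}, arXiv:2606.22777.

\bibitem{IL} S.~Ivanov and A.~Lytchak, \emph{Rigidity of Busemann convex Finsler metrics}, Comment. Math. Helv. \textbf{94} (2019).

\bibitem{IMN} S.~Ivanov, D.~Mamaev and A.~Nordskova, \emph{Local Blaschke--Kakutani ellipsoid characterization and Banach's isometric subspaces problem}, arXiv:2311.12231.

\bibitem{KLP} V.~Kapovitch, A.~Lytchak and A.~Petrunin, \emph{Metric-measure boundary and geodesic flow on Alexandrov spaces}, J. Eur. Math. Soc. \textbf{23} (2021).

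\bibitem{Kell} M.~Kell, \emph{Sectional curvature-type conditions on metric spaces}, J. Geom. Anal. \textbf{29} (2019).

\bibitem{Kirchheim} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994).

\bibitem{MMR} M.~Magnabosco, A.~Mondino and T.~Rossi, \emph{On the rectifiability of $\mathsf{CD}(K,N)$ and $\mathsf{MCP}(K,N)$ spaces with unique tangents}, arXiv:2505.01151.

\bibitem{Man} P.~Mankiewicz, \emph{On extension of isometries in normed linear spaces}, Bull. Acad. Polon. Sci. \textbf{20} (1972).

\bibitem{Petrunin} A.~Petrunin, \emph{Alexandrov meets Lott--Villani--Sturm}, M\"unster J. Math. \textbf{4} (2011).

\bibitem{Szabo} Z.~I. Szab\'o, \emph{Positive definite Berwald spaces}, Tensor (N.S.) \textbf{35} (1981).

\bibitem{Villani} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

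\end{thebibliography}

\end{document}
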